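# On the Private Estimation of Stationary Points in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Training a nonconvex model usually means finding a point where the gradient of a risk is small. Under differential privacy, the general guarantees known for this task deteriorate with the number $d$ of parameters, and they are void once $d$ exceeds $(n\epsilon)^2$. We show that the dependence on $d$ can be removed. For every differentiable, 1-Lipschitz loss that is bounded below, we construct an $(\epsilon,\delta)$-private estimator whose expected squared empirical gradient norm is at most $13\sqrt{H\,(H\wedge\ln(1/\delta))}/(n\epsilon)$. Here $n$ is the sample size and $H$ is the logarithm of the number of possible records. Under approximate privacy, we obtain the corresponding bound for the population risk. A lower bound matches these rates up to a constant factor in high dimension.

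## 1 Introduction

Given a loss $f:\mathbb R^d\times\mathcal X\to\mathbb R$ and a probability measure $P$ on a set $\mathcal X$ of records, consider the task of finding a parameter $w$ such that

$$\|\nabla F_P(w)\|\le\alpha,\qquad\text{where}\quad F_P(w)=\int f(w,x)\,dP(x).\tag{1}$$

Such a $w$ is an *$\alpha$-stationary point* of the risk $F_P$. For nonconvex losses, such as those of neural networks, this is the standard goal of optimization.

In practice one holds a dataset $S=(x_1,\dots,x_n)$. In the *empirical* problem, $P$ is the empirical measure of $S$. In the *population* problem, the records are drawn independently from an unknown $P$. When they describe individuals, the released parameter is commonly required to be differentially private (Dwork et al., 2006).

The best accuracy in (1) that is compatible with privacy is an open problem, raised by Arora et al. (2023) and Lowy et al. (2024). For $d\ge n\epsilon$, the best known empirical rate is $(\sqrt d/(n\epsilon))^{2/3}$, and the known lower bound is $\sqrt d/(n\epsilon)$. That lower bound uses records of $d$ bits. Large models, however, have many more parameters than a record has bits.

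We solve the dimension-free form of the problem: we determine the minimax rate in terms of $n$, $\epsilon$, $\delta$ and $|\mathcal X|$ when $d$ is unrestricted. Finding a stationary point of an arbitrary nonconvex risk then costs no more, in the worst case, than estimating its gradient at one fixed point.

### 1.1 Contributions

Throughout, we write

$$H=\ln|\mathcal X|,\qquad \Lambda=H\wedge\ln(1/\delta),\qquad r=\frac{\sqrt{H\Lambda}}{n\epsilon},$$

with $\Lambda=H$ when $\delta=0$.

- **A Private Estimator for Stationary Points.** We reduce (1) to releasing a private summary under which every bounded linear statistic has small posterior variance (Section 2). We construct such summaries in Section 3. The construction applies to any estimating equation that always has a solution.
- **Statistical Upper Bound.** The expected squared gradient norm is at most $13r$ for the empirical risk, under pure or approximate privacy. For the population risk it is $O\big(\sqrt{H\ln(1/\delta)}/(n\epsilon)+\ln^2 n/n\big)$ (Section 4). Neither bound involves $d$, a smoothness constant or an initial suboptimality.
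- **Minimax Lower Bound.** The rate $r$ cannot be improved once $d\gtrsim H/(1\wedge r)$, even for smooth convex losses (Section 5).

Our results concern sample size only. The estimator is not computationally efficient, and we do not determine the optimal rate for smaller $d$.

### 1.2 Related Work

**Differential Privacy and Nonconvex Optimization.** For smooth empirical risks, Arora et al. (2023) and Tran & Cutkosky (2022) improved the rate $(\sqrt d/(n\epsilon))^{1/2}$ of Wang et al. (2017) to the exponent $2/3$. When a minimizer lies in a known bounded set, Lowy et al. (2024) obtain $d^{2/3}/(n\epsilon)$, which is better when $d<n\epsilon$.

The earlier dimension-free or nearly dimension-free rates that we know of need additional structure. They include $(n\epsilon)^{-3/7}$ for generalized linear models (Lowy et al., 2024) and $(n\epsilon)^{-1/4}$ for sparse gradients (Ghazi et al., 2024). On the same scale, our rate is $(n\epsilon)^{-1/2}$.

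**Query Release over a Finite Universe.** At a fixed $w$, the empirical gradient is a mean of bounded vectors. It can be released with squared error $O(r)$ (Nikolov et al., 2013; Nikolov, 2023). In (1), however, $w$ depends on what has been released. One can require accuracy for $k$ queries at once (Hardt & Rothblum, 2010; Fitzsimons, 2026), but the error grows with $\ln k$, which is at least of order $d$ for a net of parameters. The extension of private multiplicative weights to general convex minimization by Ullman (2015) also retains a factor $\sqrt d$.

**Posterior Localization and Rate-Distortion.** Our proofs borrow several ideas.

- Shrinking a covariance by Gaussian observations is stochastic localization (Eldan, 2020; El Alaoui & Montanari, 2022). We measure progress by the entropy potential of Hardt & Rothblum (2010).
- Posterior means were used to answer adaptive queries by Elder (2016). Comparing a used record with a fresh one is the basis of generalization by privacy (Dwork et al., 2015; Jung et al., 2020).
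- Our purely private summary is an exponential mechanism (McSherry & Talwar, 2007) and also an information bottleneck channel (Tishby et al., 1999). The optimality conditions we use are of the kind studied by Lindsay (1983) and Rose (1994). Mir (2012) noted the link between rate-distortion channels and the exponential mechanism.

### 1.3 Notation

The set $\mathcal X$ is finite with $|\mathcal X|\ge2$, except in Section 6. We denote by $\mathcal P$ the probability measures on $\mathcal X$, by $U$ the uniform one, and by $P_S$ the empirical measure of $S$. For a function $q$ on $\mathcal X$, we write $Pq=\sum_xP(x)q(x)$. Ratios of measures are pointwise. We assume $0<\epsilon\le1$ and $0\le\delta\le1/e$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only.

## 2 Stationary Point Estimation

### 2.1 Losses and Estimating Equations

**Definition 2.1 (Admissible losses).** A loss $f$ is admissible if each $f(\cdot,x)$ is differentiable and bounded below, and $\|\nabla f(w,x)\|\le1$ for all $w$ and $x$.

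We use only the following property of such losses.

**Definition 2.2 (Solvable equations).** Let $\mathcal W$ be a parameter space, and let $G$ map $\mathcal W\times\mathcal X$ measurably to the unit ball of a Hilbert space. Put $G_Q(w)=\sum_xQ(x)G(w,x)$. We call $G$ solvable if $\inf_w\|G_Q(w)\|=0$ for every $Q\in\mathcal P$.

If $f$ is admissible, then $G=\nabla f$ is solvable. Indeed, for $\eta>0$, the function $F_Q(w)+\eta\sqrt{1+\|w\|^2}$ has a minimizer, and $\|\nabla F_Q\|<\eta$ there.

### 2.2 Minimax Risks

With infima taken over $(\epsilon,\delta)$-private mechanisms $M$ (Definition 3.1), let

$$\mathcal R_{\rm emp}(G)=\inf_M\max_{S\in\mathcal X^n}\mathbb E\|G_{P_S}(M(S))\|^2,\qquad \mathcal R_{\rm pop}(G)=\inf_M\sup_{P\in\mathcal P}\mathbb E_{S\sim P^{\otimes n}}\|G_P(M(S))\|^2 .$$

Both are at most $1$. For comparison, assume that $\nabla f$ is 1-Lipschitz and that the initial suboptimality is at most $1$. Up to logarithms, the algorithms of Arora et al. (2023) then reach the unsquared gradient norms

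$$\Big(\frac{\sqrt d}{n\epsilon}\Big)^{2/3}\quad\text{(empirical)},\qquad\qquad n^{-1/3}+\Big(\frac{\sqrt d}{n\epsilon}\Big)^{1/2}\quad\text{(population)}.\tag{2}$$

### 2.3 From Posterior Variances to a Private Estimator

Fix $\eta>0$. The open sets $\{Q:\|G_Q(w)\|<\eta\}$ cover the compact set $\mathcal P$, so those indexed by some finite $\mathcal W_\eta\subset\mathcal W$ already cover it. Our estimator is the private mechanism with values in $\mathcal W_\eta$ that has the smallest worst-case risk. It solves a finite-dimensional convex program, which is a linear program in the empirical case.

We bound the value of this program by duality. A *model* is a joint law of $(P,S)$ of one of two types.

- In an *empirical model*, $S$ has an arbitrary law and $P=P_S$.
- In a *population model*, $P$ has a finitely supported law, and $S\sim P^{\otimes n}$ given $P$.

A *summary* $Z$ is the output of a mechanism applied to $S$. The mechanism may depend on the model, but it must be private on all of $\mathcal X^n$. Its *residual variance* is

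$$V(Z)=\max_{q\in[-1,1]^{\mathcal X}}\operatorname{Var}(Pq\mid Z).$$

**Lemma 2.3.** *Suppose that every empirical model has an $(\epsilon,\delta)$-private summary with $\mathbb EV(Z)\le v$. Then $\mathcal R_{\rm emp}(G)\le\frac\pi2v$ for every solvable $G$. The same implication holds for population models and $\mathcal R_{\rm pop}(G)$.*

*Proof.* See Appendix B. ∎

The proof solves the equation for the posterior mean of $P$. Given $Z$, this solution is a fixed point of $\mathcal W$, so no union bound over parameters is needed.

## 3 Private Estimator

We now construct the three summaries to which Lemma 2.3 will be applied.

### 3.1 Differential Privacy

**Definition 3.1 (Dwork et al., 2006).** A mechanism $M$ is $(\epsilon,\delta)$-private if, for all datasets $S,S'$ differing in one record and all events $B$,

$$\mathbb P(M(S)\in B)\le e^\epsilon\,\mathbb P(M(S')\in B)+\delta.\tag{3}$$

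This property is preserved by post-processing. Iterating (3) for datasets that differ in at most $N$ records gives

$$\mathbb P(M(S)\in B)\le e^{N\epsilon}\big(\mathbb P(M(S')\in B)+N\delta\big).\tag{4}$$

**Lemma 3.2 (Gaussian composition; Bun & Steinke, 2016).** *Consider finitely many adaptively chosen real queries, answered with independent noises $\mathcal N(0,\sigma_i^2)$. Suppose that, whatever the earlier answers, query $i$ differs by at most $\Delta_i$ between $S$ and $S'$, and that $\sum_i\Delta_i^2/(2\sigma_i^2)\le\rho$. Then the Kullback-Leibler divergence between the two laws of the answers is at most $\rho$. Moreover, for every $\delta\in(0,1)$, (3) holds with $\rho+2\sqrt{\rho\ln(1/\delta)}$ in place of $\epsilon$.*

When $\delta>0$, we fix

$$\rho=\frac{\epsilon^2}{9\ln(1/\delta)}\le\frac19,\qquad\text{so that}\qquad\rho+2\sqrt{\rho\ln(1/\delta)}\le\epsilon .$$

### 3.2 Selection from a Fitted Family

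Consider an empirical model, and put

$$m=\frac{n\epsilon}{\ln(2|\mathcal X|)},\qquad P^\circ=\frac{P+U}2,\qquad K(Q,P)=\prod_xQ(x)^{mP^\circ(x)} .$$

Choose finitely many $Q_j\in\mathcal P$, and weights $\nu_j>0$ summing to one, that maximize

$$\mathbb E\ln\sum_j\nu_jK(Q_j,P).\tag{5}$$

**Lemma 3.3.** *The maximum in (5) is attained. Every maximizer satisfies $Q_j(x)\ge1/(2|\mathcal X|)$ for all $j$ and $x$.*

*Proof.* See Appendix C.1. ∎

The *selection summary* returns $Z=j$ with probability proportional to $\nu_jK(Q_j,P_S)$.

### 3.3 Noisy Queries

Let $\delta>0$ and $T=n^2$. The next two procedures run in rounds $t=0,\dots,T-1$. Let $Z_t$ be the list of answers obtained before round $t$. We write $\mathbb E_t$, $\operatorname{Var}_t$ and $\operatorname{Cov}_t$ for conditioning on $Z_t$ under the model. Gaussian densities are positive, so Bayes' formula defines these quantities for every value of $Z_t$.

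Let $\bar P_t=\mathbb E_tP$. Let $q_t\in\{\pm1\}^{\mathcal X}$ attain $V(Z_t)$, with ties broken in a fixed order.

**Single-batch procedure (empirical models).** Round $t$ releases $P_Sq_t+\mathcal N(0,2/\rho)$.

For the population problem this does not suffice. Given the answers, records that have been queried no longer behave like draws from $P$. We therefore use several batches, each queried more weakly than the previous one, so that each batch can measure the bias of its predecessor.

**Multi-batch procedure (population models).** Let $n\ge10$ and $L=\lceil\log_2n\rceil+1$. Take disjoint batches of sizes $n_1=\lfloor n/2\rfloor\ge n/4$ and $n_\ell=\lfloor n/(2L)\rfloor\ge n/(4L)$ for $2\le\ell\le L$. Let $P_\ell$ be the empirical measure of batch $\ell$, and put

$$\bar P_{t,\ell}=\mathbb E_tP_\ell,\qquad\rho_\ell=4^{1-\ell}\rho,\qquad\sigma_\ell^2=\frac{72\,T}{n_\ell^2\rho_\ell}.$$

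Define

$$A_t=\{x:\ 0<\bar P_t(x)\le6\bar P_{t,\ell}(x)\text{ for all }\ell\},\qquad h_t=q_t\mathbb 1_{A_t},\qquad g_{t,\ell}=h_t\,\frac{\bar P_t}{\bar P_{t,\ell}},$$

with $g_{t,\ell}=0$ outside $A_t$. Round $t$ releases $P_\ell\,g_{t,\ell}+\mathcal N(0,\sigma_\ell^2)$ for every $\ell$, with independent noises.

**Theorem 3.4 (Privacy of the summaries).** *The selection summary is $(\epsilon,0)$-private. In both query procedures, $Z_t$ is $(\epsilon,\delta)$-private for every $t\le T$.*

*Proof.* Replacing a record $x$ by $x'$ changes $\ln K(Q_j,P_S)$ by $\frac m{2n}|\ln Q_j(x)-\ln Q_j(x')|$, which is at most $\epsilon/2$ by Lemma 3.3. The logarithm of the normalizing sum also changes by at most $\epsilon/2$. This proves the first claim.

For the second, apply Lemma 3.2. The single-batch queries have sensitivity $2/n$, and $T(2/n)^2/(4/\rho)=\rho$. In the multi-batch procedure, $|g_{t,\ell}|\le6$. Given the earlier answers, a record of batch $\ell$ affects only the queries to that batch, and it changes each by at most $12/n_\ell$. The corresponding sum is $T(12/n_\ell)^2/(2\sigma_\ell^2)=\rho_\ell\le\rho$. ∎

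## 4 Statistical Upper Bound

### 4.1 Residual Variances

For the selection summary, the bound follows from second-order optimality in (5).

**Lemma 4.1.** *The selection summary satisfies $V(Z)\le8H/(n\epsilon)$ almost surely.*

*Proof.* See Appendix D.1. ∎

For noisy queries, a large posterior variance forces the entropy of $\bar P_t$ to decrease in expectation. The total decrease is at most $H$.

**Lemma 4.2.** *In the single-batch procedure, some deterministic $t<T$ satisfies*

$$\mathbb EV(Z_t)\le7\,\frac{\sqrt{H\ln(1/\delta)}}{n\epsilon}.$$

*Proof.* See Appendix D.2. ∎

With several batches, we also use the potentials $\mathrm{KL}(\bar P_t\|\bar P_{t,\ell})$. Privacy bounds their expectations by $\rho_\ell$, which is why the later batches can be queried so weakly.

**Lemma 4.3.** *If $0<\delta\le1/n$, then in the multi-batch procedure some deterministic $t<T$ satisfies*

$$\mathbb EV(Z_t)\le408\,\frac{\sqrt{H\ln(1/\delta)}}{n\epsilon}+\frac{900L^2}n .$$

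*Proof.* See Appendix D.3. ∎

### 4.2 Main Result

**Theorem 4.4.** *Let $G$ be solvable, for instance the gradient of an admissible loss in any dimension. Then*

$$\mathcal R_{\rm emp}(G)\le13\,\frac{\sqrt{H\,(H\wedge\ln(1/\delta))}}{n\epsilon}.$$

*If $n\ge10$ and $0<\delta\le1/n$, then also*

$$\mathcal R_{\rm pop}(G)\lesssim\frac{\sqrt{H\ln(1/\delta)}}{n\epsilon}+\frac{\ln^2n}n .$$

*Proof.* For an empirical model, use Lemma 4.1 if $\Lambda=H$, and Lemma 4.2 otherwise. The summary is private by Theorem 3.4, and $\mathbb EV(Z)\le8r$. Lemma 2.3 gives $\mathcal R_{\rm emp}(G)\le4\pi r<13r$. For a population model, use Lemma 4.3 in the same way. ∎

After taking square roots, and up to logarithms, the population bound replaces $d$ by $H$ in (2) and removes the term $n^{-1/3}$. It is therefore at least as good as (2) whenever $H\le d$.

## 5 Lower Bound

The lower bound comes from mean estimation. It combines known arguments: fingerprinting (Bun et al., 2014), replication of records (Steinke & Ullman, 2016), and orthogonal blocks (Ghazi et al., 2024). We give a proof that covers both risks and both kinds of privacy.

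**Theorem 5.1 (Lower Bound).** *There is an absolute constant $C$ with the following property. Suppose that*

$$n\ge C,\qquad|\mathcal X|\ge n^2,\qquad\delta\le n^{-2},\qquad d\ge\frac{CH}{1\wedge r}.$$

*Then there is a nonnegative convex admissible loss on $\mathbb R^d$, with 1-Lipschitz gradient and $f(0,x)\le1$, such that*

$$\mathcal R_{\rm emp}(\nabla f)\wedge\mathcal R_{\rm pop}(\nabla f)\ge\frac{1\wedge r}C .$$

*Proof.* See Appendix E. ∎

Under these conditions, Theorems 4.4 and 5.1 give

$$\sup_{f\text{ admissible}}\mathcal R_{\rm emp}(\nabla f)\asymp1\wedge\frac{\sqrt{H\,(H\wedge\ln(1/\delta))}}{n\epsilon}.$$

The same holds for $\mathcal R_{\rm pop}$ if, in addition, $H\ge\ln(1/\delta)\vee\ln^3n$. Neither convexity nor smoothness improves the rate.

When $r\le1$, the condition on the dimension reads $d\gtrsim n\epsilon\sqrt{H/\Lambda}$, which is $d\gtrsim n\epsilon$ under pure privacy. Suppose instead that $\ln(1/\delta)\asymp\ln n$. In this range of $d$, the empirical guarantee in (2) is at best $r^{1/3}$ up to logarithms, while the optimal root mean square gradient norm is of order $r^{1/2}$.

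## 6 Examples

**Continuous records.** Let $\mathcal X=[0,1]^p$, and suppose that $\|\nabla f(w,x)-\nabla f(w,x')\|\le\beta\|x-x'\|_\infty$ for all $w$, with $\beta>0$. Rounding each record to a grid with $\lceil\beta n\rceil+1$ points per axis preserves privacy and changes every gradient by at most $1/n$. Theorem 4.4 therefore holds, up to constants, with $H=p\ln(\lceil\beta n\rceil+1)$.

**Nonsmooth losses.** Suppose that each $f(\cdot,x)$ is only 1-Lipschitz and bounded below. Its average over balls of radius $\gamma$ is admissible. The gradient of the averaged risk at $w$ is an average of gradients of $F_P$ within distance $\gamma$ of $w$, so it belongs to the Goldstein $\gamma$-subdifferential. The bounds of Theorem 4.4 thus hold for Goldstein stationarity, independently of $\gamma$.

**Variational inequalities.** Let $D\subset\mathbb R^d$ be nonempty, compact and convex. Let the vector fields $\Phi(\cdot,x)$ on $D$ be continuous and bounded by $1$, with no monotonicity assumption. Take as parameters the pairs $(w,v)$, where $v$ lies in the normal cone of $D$ at $w$ and $\|v\|\le1$. Put $G((w,v),x)=(\Phi(w,x)+v)/2$.

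Brouwer's theorem gives a fixed point of $w\mapsto\operatorname{Proj}_D(w-\Phi_Q(w))$, and $-\Phi_Q(w)$ lies in the normal cone there. Hence $G$ is solvable. This covers constrained stationary points and first-order equilibria of smooth games.

## 7 Conclusion

We have determined, up to constants, the dimension-free minimax rate for finding stationary points privately. It depends on the length of a record and coincides with the rate for estimating a single mean.

Three questions remain open. The first is the optimal rate when $d\ll H/r$. The second is whether the population bound extends to pure privacy. The third is which classes of losses allow these rates to be attained efficiently.

## A Technical Tools

**Lemma A.1 (Little Grothendieck inequality; Rietz, 1974).** *Let $\Sigma$ be a positive semidefinite matrix indexed by $\mathcal X$, and let $(v_x)$ lie in the unit ball of a Hilbert space. Then*

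$$\sum_{x,y}\Sigma_{xy}\langle v_x,v_y\rangle\le\frac\pi2\max_{q\in[-1,1]^{\mathcal X}}q^\top\Sigma q .$$

*Proof.* Let $\gamma$ be a standard Gaussian vector in the span of the $v_x$, and put $q_x=\|v_x\|\operatorname{sign}\langle\gamma,v_x\rangle$. Then $\mathbb E[q_x\gamma]=\sqrt{2/\pi}\,v_x$. Hence $e_x=q_x-\sqrt{2/\pi}\langle\gamma,v_x\rangle$ is orthogonal to all linear functions of $\gamma$, and

$$\mathbb E\,q^\top\Sigma q=\frac2\pi\sum_{x,y}\Sigma_{xy}\langle v_x,v_y\rangle+\mathbb E\,e^\top\Sigma e .$$

The last term is nonnegative. ∎

**Lemma A.2.** *Let $(a_t)_{t\le T}$ and $(b_t)_{t\le T}$ be martingales for the same filtration, whose values are strictly positive probability vectors on a fixed subset of $\mathcal X$. Let $h_t$ be adapted functions with $|h_t|\le1$.*

*(i) We have $\sum_{t<T}\mathbb E\,(a_{t+1}h_t-a_th_t)^2\le2H$.*

*(ii) If $h_t$ vanishes wherever $a_t>6b_t$, then*

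$$\sum_{t<T}\mathbb E\,\big(a_{t+1}h_t-b_{t+1}(h_t\,a_t/b_t)\big)^2\le14\,\mathbb E\,\mathrm{KL}(a_T\|b_T).$$

*Proof.* (i) By Pinsker's inequality, term $t$ is at most $2\,\mathbb E\,\mathrm{KL}(a_{t+1}\|a_t)$. By the martingale property, this is twice the expected decrease of the Shannon entropy from $a_t$ to $a_{t+1}$. The entropy lies in $[0,H]$.

(ii) Fix $t$. Put $u=a_t/b_t$, $a=a_{t+1}$ and $c(x)=u(x)b_{t+1}(x)$, and let

$$D_t=\sum_x\Big(a\ln\frac ac-a+c\Big)(x)=\mathrm{KL}(a_{t+1}\|b_{t+1})-a_{t+1}(\ln u)-1+b_{t+1}u .$$

The martingale property and the identity $b_tu=1$ give

$$\mathbb E_t\,\mathrm{KL}(a_{t+1}\|b_{t+1})=\mathrm{KL}(a_t\|b_t)+\mathbb E_tD_t .$$

Since $\ln(a/c)\ge2(1-\sqrt{c/a})$, we have $D_t\ge\sum_x(\sqrt a-\sqrt c)^2\ge0$. It follows that $\sum_t\mathbb ED_t\le\mathbb E\,\mathrm{KL}(a_T\|b_T)$.

On the support of $h_t$ we have $c\le6b_{t+1}$. The Cauchy-Schwarz inequality therefore gives

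$$\Big(\sum_xh_t\,(a-c)\Big)^2\le D_t\sum_{h_t\ne0}(\sqrt a+\sqrt c)^2\le2(1+6)D_t .$$

Take expectations and sum over $t$. ∎

**Lemma A.3.** *Suppose that round $t$ releases $Y=X'+\mathcal N(0,\sigma^2)$. Let $X$ and $X'$ be bounded functions of $(P,S,Z_t)$, with $|X'|\le B$. Then*

$$\operatorname{Cov}_t(X,X')^2\le(B^2+\sigma^2)\,\mathbb E_t\,(\mathbb E_{t+1}X-\mathbb E_tX)^2 .$$

*Proof.* The noise is independent of $(P,S,Z_t)$, and $Y$ is a function of $Z_{t+1}$. Hence

$$\operatorname{Cov}_t(X,X')=\operatorname{Cov}_t(X,Y)=\operatorname{Cov}_t(\mathbb E_{t+1}X,Y).$$

Apply the Cauchy-Schwarz inequality. ∎

In both query procedures, every pair $(P,S)$ of positive prior mass keeps positive posterior mass. Thus $\bar P_t$ and $\bar P_{t,\ell}$ have the same support as $\mathbb EP$, and Lemma A.2 applies to them on that support.

## B Proofs of Section 2

### B.1 Proof of Lemma 2.3

A mechanism with values in $\mathcal W_\eta$ is a finite array $M(w\mid s)$, indexed by $w\in\mathcal W_\eta$ and $s\in\mathcal X^n$. Condition (3) is a finite list of non-strict linear inequalities. The private mechanisms therefore form a nonempty compact convex set $\mathcal M$.

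To a model, associate the array

$$c(s,w)=\mathbb E\big[\mathbb 1\{S=s\}\,\|G_P(w)\|^2\big].$$

Empirical models with deterministic $S$ give a compact set of arrays, and so do population models with deterministic $P$. In either case, the models of that type give exactly the convex hull $\mathcal C$ of this set, which is compact. The worst-case risk of $M$ is $\max_{c\in\mathcal C}\langle M,c\rangle$. By the minimax theorem for bilinear forms,

$$\min_{M\in\mathcal M}\max_{c\in\mathcal C}\langle M,c\rangle=\max_{c\in\mathcal C}\min_{M\in\mathcal M}\langle M,c\rangle.\tag{6}$$

Fix a model, and let $Z$ be its summary. Put $\bar P=\mathbb E[P\mid Z]$ and $\Sigma=\operatorname{Cov}(P\mid Z)$. Let $\hat w$ be the first element of $\mathcal W_\eta$ with $\|G_{\bar P}(\hat w)\|<\eta$. This is a post-processing of $Z$, so it defines an element of $\mathcal M$. Since $\hat w$ is a function of $Z$, Lemma A.1 gives

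$$\mathbb E\big[\|G_P(\hat w)\|^2\mid Z\big]=\|G_{\bar P}(\hat w)\|^2+\sum_{x,y}\Sigma_{xy}\langle G(\hat w,x),G(\hat w,y)\rangle\le\eta^2+\frac\pi2V(Z).$$

Thus (6) is at most $\eta^2+\frac\pi2v$. Let $\eta\to0$. ∎

## C Proofs of Section 3

### C.1 Proof of Lemma 3.3

Under the model, $P$ takes finitely many values $P^1,\dots,P^N$ with positive probability. All exponents in $K$ are positive, so the map $Q\mapsto(K(Q,P^i))_{i\le N}$ is continuous on $\mathcal P$. The convex hull of its image is compact and consists of finite mixtures. On this hull, (5) is upper semicontinuous, and it is finite at the image of $U$. Hence a maximizer exists.

For any maximizer, $D(P)=\sum_j\nu_jK(Q_j,P)$ is positive at each $P^i$. Define

$$\Gamma(Q)=\mathbb E\,\frac{K(Q,P)}{D(P)} .$$

The derivative of (5) when the mixture is moved towards the point mass at $Q$ is $\Gamma(Q)-1$. So $\Gamma\le1$ on $\mathcal P$. Since $\sum_j\nu_j\Gamma(Q_j)=1$, we get $\Gamma(Q_j)=1$ for every $j$. By Bayes' formula, the law of $P$ given $Z=j$ therefore has density $K(Q_j,\cdot)/D$ with respect to its prior law.

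For a function $q$ and $s\in\mathbb R$, let $Q^s(x)=Q_j(x)e^{sq(x)}/Q_j(e^{sq})$. Then

$$K(Q^s,P)=K(Q_j,P)\,e^{msP^\circ q}\,\big(Q_j(e^{sq})\big)^{-m},$$

and consequently

$$\varphi(s):=\ln\Gamma(Q^s)=\ln\mathbb E\big[e^{msP^\circ q}\mid Z=j\big]-m\ln Q_j(e^{sq})\le0=\varphi(0).\tag{7}$$

Thus $\varphi'(0)=0$ for every $q$, which means that $Q_j=\mathbb E[P^\circ\mid Z=j]$. Since $P^\circ\ge U/2$, the claim follows. ∎

## D Proofs of Section 4

### D.1 Proof of Lemma 4.1

By (7), $\varphi''(0)\le0$. For $|q|\le1$, this gives

$$m^2\operatorname{Var}(P^\circ q\mid Z=j)\le m\big(Q_j(q^2)-(Q_jq)^2\big)\le m .$$

Since $Pq=2P^\circ q-Uq$, we obtain $V(Z)\le4/m$. Finally, $\ln(2|\mathcal X|)\le2H$. ∎

### D.2 Proof of Lemma 4.2

Apply Lemma A.3 with $X=X'=Pq_t$, and then Lemma A.2(i) with $a_t=\bar P_t$ and $h_t=q_t$. This yields

$$\frac1T\sum_{t<T}\mathbb E\,V(Z_t)^2\le\Big(1+\frac2\rho\Big)\frac{2H}{n^2}\le\frac{38H\ln(1/\delta)}{n^2\epsilon^2}.$$

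Some $t$ does at least as well as the average, and Jensen's inequality concludes. ∎

### D.3 Proof of Lemma 4.3

**Used and fresh records.** Fix $\ell$ and $t\le T$. Let $x$ be the record at an independent, uniformly chosen position of batch $\ell$, and let $y$ be a fresh draw from $P$. Denote by $\mu^{\rm in}_\ell$ the law of $(P,Z_t,x)$, and by $\mu^{\rm out}$ the law of $(P,Z_t,y)$.

Let $S'$ be obtained from $S$ by putting $y$ at the chosen position. Given $P$, the records and $y$ are i.i.d., so $(P,Z_t(S'),y)$ has law $\mu^{\rm in}_\ell$. Conditionally on $P$, $S$, $y$ and the position, Lemma 3.2 applies to $S$ and $S'$ with parameter $\rho_\ell$, as in the proof of Theorem 3.4. After averaging,

$$\mathrm{KL}(\mu^{\rm out}\|\mu^{\rm in}_\ell)\le\rho_\ell,\qquad\mu^{\rm out}(B)\le e\,\mu^{\rm in}_\ell(B)+\delta\quad\text{for every event }B.\tag{8}$$

Under both laws, $Z_t$ has the same marginal. Given $Z_t$, the last coordinate has law $\bar P_t$ under $\mu^{\rm out}$ and law $\bar P_{t,\ell}$ under $\mu^{\rm in}_\ell$. Hence

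$$\mathbb E\,\mathrm{KL}(\bar P_t\|\bar P_{t,\ell})\le\rho_\ell.\tag{9}$$

Let $B$ be the event that $\bar P_t>6\bar P_{t,\ell}$ at the last coordinate. Then $\mu^{\rm in}_\ell(B)\le\mu^{\rm out}(B)/6$, and (8) gives $\mu^{\rm out}(B)\le2\delta$. Summing over $\ell$,

$$\mathbb E\,\bar P_t(A_t^c)\le2L\delta.\tag{10}$$

**A telescoping identity.** In round $t$, write $X_0=Ph_t$ and $X_\ell=P_\ell\,g_{t,\ell}$. By bilinearity and symmetry of the covariance,

$$\begin{aligned}\operatorname{Var}_t(X_0)={}&\operatorname{Cov}_t(X_0,X_1)\\&+\sum_{\ell=1}^{L-1}\Big[\operatorname{Cov}_t(X_0-X_\ell,\,X_{\ell+1})-\operatorname{Cov}_t(X_0-X_{\ell+1},\,X_\ell)\Big]\\&+\operatorname{Cov}_t(X_0,\,X_0-X_L).\end{aligned}\tag{11}$$

Indeed, the bracket equals $\operatorname{Cov}_t(X_0,X_{\ell+1}-X_\ell)$.

For a sequence $W_t$, write $\operatorname{Av}W=\frac1T\sum_{t<T}\mathbb EW_t$, so that $|\operatorname{Av}W|\le(\operatorname{Av}W^2)^{1/2}$. We bound the averages of the three lines of (11). Note that $|X_j|\le6$ and $36+\sigma_j^2\le2\sigma_j^2$ for $j\ge1$.

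**The first line.** Lemma A.3 and Lemma A.2(i) give

$$|\operatorname{Av}\operatorname{Cov}_t(X_0,X_1)|\le\Big(\frac{4\sigma_1^2H}T\Big)^{1/2}=\frac{\sqrt{288H/\rho}}{n_1}\le\frac{68}n\sqrt{\frac H\rho}.$$

**The second line.** The weights in $g_{t,\ell}$ were chosen so that $\mathbb E_t(X_0-X_\ell)=0$. Moreover,

$$\mathbb E_{t+1}(X_0-X_\ell)=\bar P_{t+1}h_t-\bar P_{t+1,\ell}\big(h_t\bar P_t/\bar P_{t,\ell}\big).$$

By Lemma A.2(ii) and (9), the expected squares of these quantities sum over $t$ to at most $14\rho_\ell$. For every batch $j$, Lemma A.3 then gives

$$|\operatorname{Av}\operatorname{Cov}_t(X_0-X_\ell,X_j)|\le\Big(\frac{28\sigma_j^2\rho_\ell}T\Big)^{1/2}\le\frac{45\cdot2^{j-\ell}}{n_j}\le\frac{180L}n\,2^{j-\ell}.$$

Each bracket in (11) therefore contributes at most $360L/n+90L/n=450L/n$.

**The third line.** Let $\zeta=X_0-\mathbb E_tX_0$. This is a function of $(P,Z_t)$ with $|\zeta|\le2$, and

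$$\mathbb E\operatorname{Cov}_t(X_0,X_0-X_L)=\mathbb E\big[\zeta\,(Ph_t-P_Lh_t)\big]+\mathbb E\big[\zeta\,P_L(h_t-g_{t,L})\big].$$

The first term is the difference between the integrals of $\zeta h_t$ under $\mu^{\rm out}$ and $\mu^{\rm in}_L$. By (8) and Pinsker's inequality, it is at most $2\sqrt{2\rho_L}$. The second term is at most

$$2\,\mathbb E\,\bar P_{t,L}|h_t-g_{t,L}|\le2\,\mathbb E\|\bar P_{t,L}-\bar P_t\|_1\le2\sqrt{2\rho_L},$$

by (9). Since $\rho_L\le1/(9n^2)$, the third line contributes at most $2/n$.

**Conclusion of the proof.** We have $|Pq_t-X_0|\le P(A_t^c)\le1$, so

$$V(Z_t)\le2\operatorname{Var}_t(X_0)+2\bar P_t(A_t^c).$$

Combining (10), (11) and $\delta\le1/n$, we obtain

$$\operatorname{Av}V(Z_t)\le\frac{136}n\sqrt{\frac H\rho}+\frac{900L(L-1)+4+4L}n\le408\,\frac{\sqrt{H\ln(1/\delta)}}{n\epsilon}+\frac{900L^2}n .$$

Some $t$ does at least as well as the average. ∎

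## E Proofs of Section 5

### E.1 Proof of Theorem 5.1

**Parameters.** Let $\kappa=10^{-5}$. The hypotheses give $\Lambda\ge2\ln n$. By taking $C$ large, we may assume that $\kappa\Lambda\ge48$ and $n\ge10^6$. Put

$$p=\Big\lfloor\tfrac12\log_2|\mathcal X|\Big\rfloor,\qquad b=\Big\lceil\sqrt{H/\Lambda}\Big\rceil,\qquad k=\Big\lceil\frac{n\epsilon}{\kappa b\Lambda}\Big\rceil,\qquad g=\frac n{kb}.$$

These satisfy

$$\frac H3\le p\le H,\qquad b\le2\sqrt{\frac H\Lambda},\qquad\epsilon g\le\kappa\Lambda,\qquad k\le\frac n{24},\qquad k\le1+\frac1{\kappa r}.\tag{12}$$

In particular, $k2^p\le|\mathcal X|$, and $kp\le d$ if $C$ is large enough.

**The loss.** Identify $\{1,\dots,k\}\times\{\pm1\}^p$ with a subset of $\mathcal X$. Split the first $kp$ coordinates of $\mathbb R^d$ into $k$ blocks of size $p$. Let $\phi(j,u)$ equal $u/\sqrt p$ on block $j$ and zero elsewhere, and let $\phi=0$ on the rest of $\mathcal X$. The loss

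$$f(w,x)=\tfrac12\Big(\sqrt{1+\|w\|^2}-\langle w,\phi(x)\rangle\Big)$$

has all the required properties, and

$$\nabla F_P(w)=\tfrac12\Big(\frac w{\sqrt{1+\|w\|^2}}-P\phi\Big).\tag{13}$$

**A random population.** Independently for each block $j$, draw $\theta_j$ uniformly from $[-1,1]^p$. Given $\theta_j$, draw independent vectors $u_{j,1},\dots,u_{j,b}\in\{\pm1\}^p$ with independent coordinates and mean $\theta_j$. Let $\bar u_j$ be their average.

Let $P$ be the average of the point masses at the $kb$ atoms $(j,u_{j,a})$. We generate $S\sim P^{\otimes n}$ from $n$ independent uniform indices $(j,a)$.

Let $\hat w$ be the output of a private mechanism. Define $\hat u_j$ by taking block $j$ of $k\sqrt p\,\hat w/\sqrt{1+\|\hat w\|^2}$ and clipping each coordinate to $[-1,1]$. By (13) and the inequality $\mathbb E\|\bar u_j\|^2\ge\mathbb E\|\theta_j\|^2=p/3$,

$$\mathbb E\|\nabla F_P(\hat w)\|^2\ge\frac1{4k^2p}\sum_j\mathbb E\|\hat u_j-\bar u_j\|^2\ge\frac1{4k^2p}\sum_j\Big(\frac p3-2\,\mathbb E\langle\hat u_j,\bar u_j\rangle\Big).\tag{14}$$

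**Bounding the correlations.** Fix $j$, and let $\tau_a=\langle\hat u_j,u_{j,a}-\theta_j\rangle$, so that $|\tau_a|\le2p$. Given all the atoms, $\hat u_j$ is independent of $\theta_j$, and Laplace's rule of succession shows that $\theta_j$ has conditional mean $\frac b{b+2}\bar u_j$. Hence

$$\sum_{a=1}^b\mathbb E\tau_a=\frac{2b}{b+2}\,\mathbb E\langle\hat u_j,\bar u_j\rangle.\tag{15}$$

Let $N$ be the number of records with index $(j,a)$. It is binomial with mean $g$. Since $\epsilon\le1$,

$$\mathbb Ee^{\epsilon N}\le e^{2\epsilon g}\le e^{2\kappa\Lambda},\qquad\mathbb E[Ne^{\epsilon N}]\le3g\,e^{2\kappa\Lambda}.$$

In those $N$ records, replace $u_{j,a}$ by a copy that is independent given $\theta_j$, and let $\hat u_j'$ be the resulting output. Given $\theta_j$ and the indices, $\hat u_j'$ is independent of $u_{j,a}$. By Hoeffding's inequality, $\langle\hat u_j',u_{j,a}-\theta_j\rangle$ then exceeds $s\ge0$ with conditional probability at most $e^{-s^2/(2p)}$.

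Apply (4) conditionally on everything except the randomness of the mechanism, and then average. This gives

$$\mathbb P(\tau_a>s)\le e^{2\kappa\Lambda}\big(e^{-s^2/(2p)}+3g\delta\big).$$

Let $s_0=2\sqrt{\kappa\Lambda p}$. For $s\ge s_0$, we have $e^{2\kappa\Lambda-s^2/(2p)}\le e^{-(s-s_0)^2/(2p)}$. Integrating the tail over $[0,2p]$ yields

$$\mathbb E\tau_a\le s_0+2\sqrt p+6pg\delta e^{2\kappa\Lambda}\le4\sqrt{\kappa\Lambda p}+6pg\,\delta^{3/4},$$

where we used $\Lambda\le\ln(1/\delta)$. Now $bg\le n$, $\delta\le n^{-2}$ and $2b/(b+2)\ge2/3$. Together with (12) and (15), this gives

$$\mathbb E\langle\hat u_j,\bar u_j\rangle\le\frac32\Big(14\sqrt\kappa+\frac6{\sqrt n}\Big)p\le\frac p{12}.$$

**Conclusion of the proof.** By (14), $\mathcal R_{\rm pop}(\nabla f)\ge1/(24k)$.

By (13), the difference $\nabla F_P-\nabla F_{P_S}=\frac12(P_S\phi-P\phi)$ does not depend on $w$. Its mean squared norm is at most $1/(4n)$ for every $P$. Therefore

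$$\mathcal R_{\rm pop}(\nabla f)\le2\,\mathcal R_{\rm emp}(\nabla f)+\frac1{2n}.$$

Since $k\le n/24$, we obtain $\mathcal R_{\rm emp}(\nabla f)\ge1/(96k)$. Finally, (12) gives $1/k\ge\frac\kappa2(1\wedge r)$. ∎
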